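\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

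\title[Rational curves in linear sections of $Gr(2,5)$]{Rationality of moduli spaces of rational curves of all degrees in linear sections of $Gr(2,5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Grassmannian, rational curves, Fano variety, rationality, spin curves}
\subjclass[2020]{14E08, 14H10, 14J45, 14M15.}

\begin{document}
\begin{abstract}
We show that the moduli spaces of rational curves in the smooth linear sections of $Gr(2,5)$ are rational in every degree and with any number of marked points. For the 3-fold section and degree at least $7$, the quotient by the automorphism group is rational as well. It follows that the moduli space of trigonal curves of genus $g\ge5$ with an ineffective theta characteristic is rational.
\end{abstract}
\maketitle

\section{Introduction}
Spaces of rational curves in Fano varieties can have very different birational types. The lines in a cubic 3-fold form a surface of general type \cite{CG}, and those in a cubic 4-fold form a hyperk\"ahler manifold \cite{BD}. At the other extreme, Kim-Pandharipande \cite{KP} showed that all genus zero Kontsevich spaces of a rational homogeneous variety are rational. This paper shows that the linear sections of $Gr(2,5)$ behave like homogeneous varieties in this respect.

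For $2\le m\le 6$, let $Y^m_5$ be a smooth section of $Gr(2,5)\subset\PP^9$ by $6-m$ hyperplanes. It is unique up to isomorphism \cite{IP}, and it is homogeneous only for $m=6$. Let $R_d(Y^m_5)$ be the moduli space of smooth rational curves of degree $d$ in $Y^m_5$. Chung-Hong-Lee \cite{CHL} proved that these spaces are rational for $d\le3$.

In higher degree, irreducibility is due to Lehmann-Tanimoto \cite{LT} for $m=3$ and to Okamura \cite{Oka} for $m\ge4$; for $m=2$ see Testa \cite{Tes}. The birational type has been studied mainly for the 3-fold. Takagi-Zucconi \cite{TZ2} showed that $R_6(Y^3_5)$ is birational to $\Sym^6\PP^2$, and Chung-Kim-Kim \cite{CKK} described the Hilbert scheme of quartics. The strongest result we know of is that of Fanelli-Gruson-Perrin \cite{FGP}:
\[R_d(Y^3_5)\text{ is unirational for all }d,\text{ and rational for }d\le6.\]

We prove rationality with no restriction on $d$ or $m$, allowing singular curves and marked points. Let $R_{d,n}(Y)\subset\Mb_{0,n}(Y,d)$ be the open set of stable maps which have a smooth domain and are birational onto their image. It contains $R_d(Y)$ as an open subset when $n=0$.

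\begin{theo}\label{I1} (Theorem \ref{main})
For all $2\le m\le6$, $d\ge1$ and $n\ge0$, every irreducible component of $R_{d,n}(Y^m_5)$ is rational. For $m\ge3$, the space $R_d(Y^m_5)$ is a rational variety, and so is every irreducible component of $\Mb_{0,n}(Y^m_5,d)$.
\end{theo}

The method is to write a curve as a matrix of rational functions and to record its poles and residues (\S\ref{sG}). For $m\ge4$ the residues can be chosen independently. For $m=3$ they satisfy linear equations, governed by the skew-symmetric matrix introduced in \cite{FGP}, together with one quadratic equation. We use a $\CC^*$-action to exchange this quadratic equation for a linear one (\S\ref{sR}).

In \S\ref{sA} we divide further by $\Aut(Y^3_5)\cong PGL_2$. Takagi-Zucconi \cite{TZ1} discovered that, for $d\ge7$, the quotient of $R_d(Y^3_5)$ birationally parameterizes trigonal spin curves of genus $d-2$. They proved that the moduli space of even spin curves of genus $4$ is rational \cite{TZ2}. Without the spin structure, the rationality of the trigonal locus is due to Shepherd-Barron and Ma (see \cite{Ma}).

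\begin{theo}\label{I2} (Theorem \ref{quot}, Corollary \ref{spin})
The quotient $R_d(Y^3_5)/\Aut(Y^3_5)$ is rational for every $d\ge7$. For every $g\ge5$, the moduli space of pairs $(C,\theta)$, where $C$ is a trigonal curve of genus $g$ and $\theta$ is a theta characteristic with $h^0(\theta)=0$, is irreducible and rational.
\end{theo}

\subsection{Notations}
We work over $\CC$ and give moduli spaces their reduced structure. We write $\sim$ for birational equivalence and $\sim_G$ for its $G$-equivariant version. The symbol $X/G$ means a variety with function field $\CC(X)^G$. Groups act trivially on factors $\Af^r$.

Put $\Gamma=\Aut(\PP^1)=PGL_2$. Let $S_d$ be the space of binary forms of degree $d$, so that $\Gamma$ acts on the space $\PP^d=\PP(S_d)$ of effective divisors of degree $d$. Let $\Mor_d(Y)$ be the space of morphisms $\PP^1\to Y$ of degree $d$, and $\Mor^b_d(Y)$ the open set of those birational onto their image. Thus
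\[R_{d,n}(Y)\sim(\Mor^b_d(Y)\times(\PP^1)^n)/\Gamma.\]
The Pl\"ucker coordinates of $Gr(2,5)$ are $p_{ij}$, $0\le i<j\le4$, and $\cU$ is its universal subbundle.

\section{Rational curves in Grassmannians}\label{sG}

\subsection{Rationality of quotients}
We use the following known results.

\begin{theo}\label{known}
\begin{enumerate}
\item (\cite{Ros}) If a connected solvable linear group $G$ acts on an irreducible variety $X$, then $X\sim X/G\times\Af^r$ for some $r$.
\item (\cite{Kat,BK}, see \cite[\S4]{KP}) The quotient $(\PP^{d_1}\times\cdots\times\PP^{d_r})/\Gamma$ is rational for all $d_1,\dots,d_r\ge0$.
\item (\cite[Theorem 3]{KP}) The space $\Mb_{0,n}(\PP^r,d)$ is rational.
\item (\cite{Mat}) Symmetric powers of a rational variety are rational.
\end{enumerate}
\end{theo}

The action in (2) is generically free when $\sum d_j\ge5$, and also on $(\PP^1)^4$ and $\PP^3\times\PP^1$.

\begin{lemm}[No-name lemma, cf. \cite{Dol,Dom}]\label{noname}
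Let a linear algebraic group $G$ act on an irreducible variety $B$, and let $\cE$ be an equivariant vector bundle of rank $r$. Assume that the stabilizer of a general point acts trivially on its fiber. Then $\cE$ has a frame of invariant rational sections, so $\cE\sim_GB\times\Af^r$. The last conclusion also holds for equivariant affine bundles.
\end{lemm}

Indeed, the bundle descends to a geometric quotient of a dense open subset of $B$, where it is generically trivial.

\begin{lemm}\label{proj}
Let $\Gamma$ act generically freely on $B$, and let $\cE$ be an $SL_2$-equivariant bundle of rank $r$ on $B$.
\begin{enumerate}
\item If $-1$ acts trivially, then $\cE$ is generically trivial and $\PP(\cE)\sim_\Gamma B\times\Af^{r-1}$.
\item If $-1$ acts by $-1$ and $r$ is even, then $\cE$ is generically isomorphic to $B\times S_1^{\oplus r/2}$, and $\PP(\cE)\sim_\Gamma B\times\PP^1\times\Af^{r-2}$.
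\end{enumerate}
\end{lemm}
\begin{proof}
Item (1) is Lemma \ref{noname}. In (2), $\Hom(S_1^{\oplus r/2},\cE)$ is a $\Gamma$-bundle, so it has an invariant rational section which is generically an isomorphism. Projection to the first summand identifies $\PP(S_1^{\oplus r/2})$ birationally with the $\Gamma$-bundle $\Hom(\cO(-1),S_1^{\oplus r/2-1})$ over $\PP^1$. Now apply Lemma \ref{noname} over $B\times\PP^1$.
\end{proof}

\subsection{Curves in an affine chart}
We identify the chart $\{p_{01}\ne0\}$ with the space of matrices
\[A=\begin{pmatrix}a_2&a_3&a_4\\ b_2&b_3&b_4\end{pmatrix}\]
by taking the row space of $(I_2\,|\,A)$.

\begin{lemm}\label{poles}
Let $t_1,\dots,t_d\in\CC$ be distinct. The morphisms $f:\PP^1\to Gr(2,5)$ of degree $d$ with $f^*\{p_{01}=0\}=t_1+\dots+t_d$ are exactly the functions
\begin{equation}\label{pf}
A(t)=A_\infty+\sum_{i=1}^d\frac{R_i}{t-t_i},\qquad \mathrm{rank}\,R_i=1.
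\end{equation}
The point $f(t_i)$ determines $R_i$ up to a scalar.
\end{lemm}
\begin{proof}
Up to sign, the Pl\"ucker coordinates are $1$, the entries of $A$, and its $2\times2$ minors. The condition on $f$ says that these have at most simple poles, all among the $t_i$, and that each $t_i$ does occur as a pole. So $A$ has a partial fraction expansion as in \eqref{pf}. The minors have no double pole at $t_i$ if and only if $R_i$ has rank at most $1$, and $t_i$ is a pole if and only if $R_i\neq0$. Finally, the entries of $R_i$ are proportional to Pl\"ucker coordinates of $f(t_i)$.
\end{proof}

A section of $Gr(2,5)$ is smooth of the expected dimension if every nonzero skew form in the span of its equations has rank $4$ (\cite[Corollary 1.6]{PV}). Consider
\[H_1=p_{02}+p_{13},\qquad H_2=p_{03}+p_{14},\qquad H_3=p_{24}-p_{01}.\]
Among the $4\times4$ Pfaffians of $\alpha H_1+\beta H_2+\gamma H_3$ are $-\alpha^2$, $-\beta^2$ and $-\gamma^2-\alpha\beta$. So for $m\ge3$ we may define $Y^m_5$ by the first $6-m$ of these forms. In the chart they read
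\begin{equation}\label{chart}
b_2=a_3,\qquad b_3=a_4,\qquad a_2b_4-a_4b_2=1.
\end{equation}

\begin{theo}\label{irr}
\begin{enumerate}
\item (\cite{Oka}) For $m\ge4$, the space $\Mb_{0,0}(Y^m_5,d)$ is irreducible of dimension $(m-1)d+m-3$.
\item (\cite[\S7]{LT}, see also \cite{FGP}) The space $R_{d,0}(Y^3_5)$ is irreducible of dimension $2d$. For $d\ge2$, the space $\Mb_{0,0}(Y^3_5,d)$ has exactly one further component. It has dimension $2d$ and consists of the $d$-fold covers of lines.
\end{enumerate}
\end{theo}

Since $Y^3_5$ contains smooth rational curves of every degree \cite{TZ3}, $R_d(Y^m_5)$ is dense in $R_{d,0}(Y^m_5)$ for $m\ge3$.

\section{Rationality of moduli spaces of rational curves in linear sections}\label{sR}

\begin{theo}\label{main}
Let $Y=Y^m_5$ with $2\le m\le6$, and let $d\ge1$, $n\ge0$. Every irreducible component of $R_{d,n}(Y)$ is rational. If $m\ge3$, then $R_d(Y)$ and all irreducible components of $\Mb_{0,n}(Y,d)$ are rational.
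\end{theo}

We treat the cases $m=2$, $m=3$ and $m\ge4$ in turn.

\subsection{Del Pezzo surface $Y^2_5$}

\begin{prop}\label{m2}
Every irreducible component of $R_{d,n}(Y^2_5)$ is rational.
\end{prop}
\begin{proof}
Let $M$ be a component of $\Mor^b_d(Y^2_5)$, with curve class $\beta$. If $\beta$ is one of the ten lines, the component in question is birational to $(\PP^1)^n/\Gamma$. Otherwise $\beta$ meets every line nonnegatively.

Write $Y^2_5$ as the blow-up of $\PP^2$ at $(1:0:0)$, $(0:1:0)$, $(0:0:1)$, $(1:1:1)$, and write $\beta=e\ell-\sum k_iE_i$, where $\ell$ is the pullback of a line. Choose the blow-down so that $e$ is minimal and $k_4=\min k_i$. A quadratic transformation based at three of the points replaces $e$ by $2e-k_i-k_j-k_l$. Hence
\begin{equation}\label{crem}
e\ge k_i+k_j+k_l\qquad\text{for distinct }i,j,l.
\end{equation}

Let $B\subset\prod\PP^{k_i}$ be the open set of pairwise disjoint divisors $(D_1,\dots,D_4)$. Consider the triples $(x,y,z)\in S_e^{\oplus3}$ with
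\[x|_{D_2+D_3}=0,\quad y|_{D_1+D_3}=0,\quad z|_{D_1+D_2}=0,\quad x|_{D_4}=y|_{D_4}=z|_{D_4}.\]
By \eqref{crem}, a form of degree $e$ can be prescribed arbitrarily on $D_i+D_j+D_4$. So these conditions are independent, and the triples form a vector bundle $\cE$ of rank $3e+3-2\sum k_i$ on $B$. Sending $f$ to the divisors $f^*E_i$ and the induced map to $\PP^2$ gives an injective morphism $M\to\PP(\cE)$. We have
\[\dim\PP(\cE)=3e-\sum k_i+2=d+2\le\dim M\]
by \cite[II.1.2]{Kol}. Thus $M\sim_\Gamma\PP(\cE)$.

If $k_4\ge1$, then $\Gamma$ acts generically freely on $B$. The element $-1\in SL_2$ acts on $\cE$ by $(-1)^e$, and the rank is even when $e$ is odd. So Lemma \ref{proj} and Theorem \ref{known} (2) show that $(M\times(\PP^1)^n)/\Gamma$ is rational.

If $k_4=0$, the diagonal torus of $PGL_3$ acts on $\PP(\cE)$ and commutes with $\Gamma$. The quotient by this torus is the product of the six projective spaces parameterizing
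\[D_1,\ D_2,\ D_3,\ \mathrm{div}(x)-D_2-D_3,\ \mathrm{div}(y)-D_1-D_3,\ \mathrm{div}(z)-D_1-D_2.\]
We conclude by Theorem \ref{known} (1) and (2).
\end{proof}

\subsection{Fano 3-fold $Y^3_5$}
Let $Y=Y^3_5$. By \eqref{chart}, the affine part of $Y$ consists of the matrices
\[\begin{pmatrix}x_0&x_1&x_2\\ x_1&x_2&x_3\end{pmatrix}\qquad\text{with}\qquad q(x):=x_0x_3-x_1x_2=1.\]
This is the classical birational model of $Y$ as a quadric, which is also the starting point of \cite{FGP}. The matrices of this shape with rank one and $x_0\ne0$ correspond to the nonzero multiples of $\nu(s)=(1,s,s^2,s^3)$. Putting $\langle x,y\rangle=q(x+y)-q(x)-q(y)$, we have
\[q(\nu(s))=0,\qquad\langle\nu(s),\nu(s')\rangle=(s-s')^2(s+s').\]

Let $B$ be the variety of unordered $d$-tuples $b=\{(t_i,s_i)\}\subset\PP^1\times\CC$ with distinct $t_i$ and distinct $s_i$. Let $\cH_b$ be the vector space of rational functions $A:\PP^1\dashrightarrow\CC^4$ such that:
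\begin{itemize}
\item $A$ is regular outside the $t_i$, and has at most a simple pole at $t_i$, with polar part proportional to $\nu(s_i)$;
\item the function $\langle\nu(s_i),A(t)\rangle$, which is then regular at $t_i$, vanishes at $t_i$.
\end{itemize}
When all $t_i$ are finite, write $A=x+\sum\lambda_i\nu(s_i)/(t-t_i)$. The second condition becomes
\begin{equation}\label{lin}
\langle\nu(s_i),x\rangle+\sum_{j\ne i}c_{ij}\lambda_j=0,\qquad c_{ij}=\frac{(s_i-s_j)^2(s_i+s_j)}{t_i-t_j}.
\end{equation}
For any $A$ of this form, $q(A)$ has at most simple poles, and its residue at $t_i$ is $\lambda_i$ times the left side of \eqref{lin}. Hence $q(A)$ is constant for $A\in\cH_b$. Conversely, if $q(A)$ is constant and all $\lambda_i\ne0$, then $A\in\cH_b$.

\begin{lemm}\label{pfaff}
For general $b$, a general $A\in\cH_b$ has $q(A)\ne0$ and all $\lambda_i\ne0$.
\end{lemm}
\begin{proof}
The matrix $c=(c_{ij})$, with $c_{ii}=0$, is skew-symmetric. Its principal Pfaffians of even size are nonzero rational functions. This follows by induction, because the residue of such a Pfaffian along $t_i=t_j$ is $\pm(s_i-s_j)^2(s_i+s_j)$ times a smaller one.

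If $d$ is even, then $c$ is invertible, so $x$ is arbitrary and determines $\lambda$. Thus $q(A)=q(x)$ is generically nonzero. If one $\lambda_i$ vanished identically, then by symmetry all would, and \eqref{lin} would fail for general $x$.

If $d$ is odd, the kernel of $c$ is spanned by the vector $\mu$ of signed maximal Pfaffians, and all $\mu_i\neq0$. The system \eqref{lin} is solvable when $\langle\sum\mu_i\nu(s_i),x\rangle=0$. Since $q$ has rank $4$, it does not vanish on a hyperplane, so there is a solution with $q(x)\ne0$. Adding a general multiple of $\mu$ to $\lambda$ makes all $\lambda_i$ nonzero.
\end{proof}

Shrink $B$ to the open set where $\dim\cH_b$ is minimal. The spaces $\cH_b$ then form a $\Gamma$-equivariant vector bundle $\cH$, with $\Gamma$ acting on the $t_i$ only.

\begin{prop}\label{slice}
Let $B_1=\{\sum s_i=1\}\subset B$. Then $\Mor^b_d(Y)\sim_\Gamma\cH|_{B_1}$.
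\end{prop}
\begin{proof}
Let $\tau\in\CC^*$ act on $\CC^4$ by $\diag(\tau^{-1},1,\tau,\tau^2)$. It sends $\nu(s)$ to $\tau^{-1}\nu(\tau s)$ and multiplies $q$ by $\tau$. So $\CC^*$ acts on $\cH$, commuting with $\Gamma$. The nonzero $\Gamma$-invariant functions $q$ and $\sum s_i$ on $\cH$ both have weight one. A general orbit therefore meets each of $\{q=1\}$ and $\{\sum s_i=1\}$ exactly once, and
\[\{q=1\}\sim_\Gamma\cH/\CC^*\sim_\Gamma\cH|_{B_1}.\]
In particular $\{q=1\}$ is irreducible.

By Lemmas \ref{poles} and \ref{pfaff}, a dense open subset of $\{q=1\}$ is identified with an open subset of $\Mor_d(Y)$. For a map $f$ in this subset the points $f(t_i)$ are distinct, because the $s_i$ are. So the fiber of $f$ over $f(t_1)$ is the reduced point $t_1$, and $f$ is birational onto its image. By Theorem \ref{irr} (2), this subset is dense in $\Mor^b_d(Y)$.
\end{proof}

\begin{prop}\label{m3}
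The variety $R_{d,n}(Y^3_5)$ is rational.
\end{prop}
\begin{proof}
Let $d\ge3$. An element of $\Gamma$ fixing a point of $B_1$ fixes every $t_i$, so the action on $B_1$ is free. By Proposition \ref{slice} and Lemma \ref{noname}, it suffices to show that $(B_1\times(\PP^1)^n)/\Gamma$ is rational.

Regard $(s_i-1/d)_i$ as a function with sum zero on the divisor $\sum t_i$. This makes $B_1$ an open subset of a $\Gamma$-equivariant vector bundle over an open subset of $\PP^d$. If $d\ge5$ or $n\ge1$, then $\Gamma$ acts generically freely on $\PP^d\times(\PP^1)^n$, and we finish by Lemma \ref{noname} and Theorem \ref{known} (2).

If $n=0$ and $d=3,4$, we have $B_1/\Gamma\sim(\Mb_{0,d}\times\CC^{d-1})/\mathfrak S_d$, where $\CC^{d-1}$ is the reflection representation. Here $\Mb_{0,3}$ is a point, and $\Mb_{0,4}$ is the projectivization of a representation of $\mathfrak S_4$. By Lemma \ref{noname}, the quotient is birational to $\CC^{d-1}/\mathfrak S_d\times\Af^{d-3}$, which is rational.

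Finally let $d\le2$. The lines form a $\PP^2$, and the conics are the intersections $Y\cap Gr(2,V_4)$ with $V_4\in Gr(4,5)$ (see \cite[\S7]{CHL}). The universal line is a Zariski locally trivial $\PP^1$-bundle over $\PP^2$, and the universal conic is such a $\PP^2$-bundle over the rational variety $Y$. This settles $n\le1$. For $n\ge1$ we have $R_{d,n}\sim R_{d,1}\times(\PP^1)^{n-1}$, since a smooth conic with a rational point is $\PP^1$.
\end{proof}

\subsection{Fano varieties $Y^4_5$, $Y^5_5$ and $Y^6_5$}
The case $m=6$ is contained in \cite{KP}, where curves are likewise studied through their intersection with the boundary of a cell.

\begin{prop}\label{m4}
For $m\ge4$ we have $R_{d,n}(Y^m_5)\sim\Mb_{0,n}(\PP^{m-2},d)\times\Af^2$.
\end{prop}
\begin{proof}
By \eqref{chart}, the affine part of $Y=Y^m_5$ is a linear space $L$ of matrices. Translations by $L$ are induced by elements of $GL_5$, so they act on $Y$. Define $\pi:L\to\CC^{m-2}$ by
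\[\pi(A)=(a_2,b_2),\quad(a_2,b_2,a_4),\quad(a_2,b_2,a_3,a_4)\qquad\text{for }m=4,5,6\]
respectively. Its kernel $N$ has dimension $2$. A matrix with $a_2\ne0$ has rank one if and only if $b_j=a_jb_2/a_2$ for $j=3,4$. Hence $\pi$ maps the set of rank one matrices in $L$ with $a_2\ne0$ isomorphically onto $\{a_2\ne0\}\subset\CC^{m-2}$.

Consider the functions \eqref{pf} with values in $L$ and $a_2(R_i)\ne0$ for all $i$. They form a nonempty open subset of $\Mor_d(Y)$, which is dense by Theorem \ref{irr} (1). The map $A\mapsto\pi\circ A$ sends this subset onto a dense open subset of $\Mor_d(\PP^{m-2})$. Its fibers are the $N$-orbits, since $\pi\circ A$ determines the $t_i$, the $R_i$ and $\pi(A_\infty)$. A general $\pi\circ A$ is birational onto its image, and hence so is $A$. The construction commutes with $\Gamma$, so
\[R_{d,n}(Y)/N\sim\Mb_{0,n}(\PP^{m-2},d).\]
Theorem \ref{known} (1) and a comparison of dimensions give the claim.
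\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{m2}, \ref{m3}, \ref{m4} and Theorem \ref{known} (3) give the statements about $R_{d,n}(Y)$ and $R_d(Y)$. Let $m\ge3$. The forgetful maps between the stacks of stable maps are flat, and a general member of each component in Theorem \ref{irr} has smooth domain. So the components of $\Mb_{0,n}(Y,d)$ correspond to those of $\Mb_{0,0}(Y,d)$. Only the covers of lines in $Y^3_5$ remain. They form a variety birational to $\PP^2\times\Mb_{0,n}(\PP^1,d)$, which is rational.
\end{proof}

\section{Fano 3-fold $Y^3_5$ modulo automorphisms}\label{sA}
In this section $Y=Y^3_5$ and $X_d=R_d(Y)/\Aut(Y)$.

\begin{theo}\label{quot}
The variety $X_d$ is rational for all $d\ge7$.
\end{theo}

\subsection{Commuting symmetric matrices}
We use the description of $Y$ as a variety of reductions (cf. \cite{IM}). Let $V$ be the space of symmetric $3\times3$ matrices modulo scalars. As a representation of $SO_3\cong PGL_2$, it is the space of binary quartics. For $0\ne\xi\in\mathfrak{so}_3$, the kernel of the skew form $\tr(\xi[u,v])$ is the kernel of $\xi$ acting on $V$, which is a line. Therefore
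\[Y=\{U\in Gr(2,V)\,|\,[U,U]=0\}.\]
We have $\Aut(Y)=SO_3$ \cite{MU}, so $X_d\sim\Mor^b_d(Y)/(\Gamma\times SO_3)$.

If $f$ covers a line, then $f^*\cU$ has a nonzero section. So Theorem \ref{irr} (2) gives the following criterion.

\begin{lemm}\label{crit}
An irreducible constructible subset of $\Mor_d(Y)$ of dimension at least $2d+3$, whose general member has $H^0(f^*\cU)=0$, is dense in the closure of $\Mor^b_d(Y)$.
\end{lemm}

The rational map $\kappa:\PP(V)\dashrightarrow Y$, $u\mapsto\langle u,u^2\rangle$, is given by the cubics $u\wedge u^2$. They vanish exactly when the minimal polynomial of $u$ has degree at most $2$, that is, along the surface $Z=\{[ww^T]\}\cong\PP(\CC^3)$.

For $k\le a$, let $\cP_{a,k}$ parameterize a set of $k$ points $(t_i,z_i)\in\PP^1\times Z$ with distinct $t_i$, together with $u\in\PP(V\otimes S_a)$ such that each $u(t_i)$ lies in the line $z_i\subset V$. It is a projective bundle over an open subset of $\Sym^k(\PP^1\times Z)$, and $\dim\cP_{a,k}=5a+4-k$.

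\begin{lemm}\label{param}
Let $a\ge3$. The assignment $u\mapsto f=\kappa\circ u$ defines
\begin{enumerate}
\item a birational map $\cP_{a,a-1}\dashrightarrow\Mor^b_{2a+1}(Y)$;
\item a dominant map $\cP_{a,a}\dashrightarrow\Mor^b_{2a}(Y)$ whose general fiber is an irreducible curve.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $h\in S_k$ be an equation of $\sum t_i$. We may add to $u$ any element of $V\otimes hS_{a-k}$. This moves $u(t)$ freely for $t\notin\{t_i\}$, and it moves $u'(t_i)$ freely. The cone over $Z$ has codimension $2$, so a general $u$ vanishes nowhere and meets $Z$ only at the $t_i$. Moreover $u\wedge u^2$ has simple zeros there, because it vanishes to first order along $\diag(1,\epsilon,0)$ at $\epsilon=0$. Hence $f$ has degree $3a-k$, and $u$ gives an exact sequence
\[0\to\cO(-a)\to f^*\cU\to\cO(k-2a)\to0.\]
In particular $H^0(f^*\cU)=0$. The fiber over $f$ injects into $\PP H^0(f^*\cU(a))$, which is a point for $k=a-1$ and a line for $k=a$. With $d=3a-k$, the dimension of $\cP_{a,k}$ is $2d+3$ in the first case and $2d+4$ in the second. Now apply Lemma \ref{crit}.
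\end{proof}

\subsection{Curves of odd degree}

\begin{prop}\label{odd}
The variety $X_d$ is rational for odd $d\ge7$.
\end{prop}
\begin{proof}
Write $d=2a+1$ and $k=a-1\ge2$. Let $x,y$ be coordinates on $\PP^1$, and let $h$ be as above. Consider the equivariant contraction
\[u\mapsto h(\partial_y,-\partial_x)u\in V\otimes S_1.\]
For general $h$ it is surjective, even on $V\otimes hS_1$. Indeed, for $h=x^k+y^k$ the operator sends $xh$ and $yh$ to nonzero multiples of $x$ and $y$. So $\cP_{a,k}$ is birationally a $(\Gamma\times SO_3)$-equivariant affine bundle of rank $k$ over
\[\Sym^k(\PP^1\times Z)\times\PP(V\otimes S_1).\]

A general point of $\PP(V\otimes S_1)$ is a plane $U\in Gr(2,V)$ with an isomorphism $\PP^1\cong\PP(U)$. The Wronskian maps $Gr(2,V)$ equivariantly onto the space $\PP^6$ of binary sextics, so $SO_3$ acts generically freely on $Gr(2,V)$. Hence $\Gamma\times SO_3$ acts generically freely on $\PP(V\otimes S_1)$, with quotient $Q=Gr(2,V)/SO_3$.

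Over $\PP(V\otimes S_1)$, both $\PP^1=\PP(U)$ and $Z=\PP(\CC^3)$ are projectivizations of equivariant vector bundles, and Lemma \ref{noname} trivializes them. With Lemma \ref{param} (1) and Theorem \ref{known} (4), we get
\[X_d\sim Q\times\Sym^k(\PP^1\times\PP^2)\times\Af^k\sim Q\times\Af^{4k}.\]
Applying Lemma \ref{noname} to the two projections of $Gr(2,V)\times\PP^6$ gives
\[Q\times\Af^6\sim Gr(2,5)\times(\PP^6/PGL_2),\]
which is rational. Since $4k\ge6$, we are done.
\end{proof}

\subsection{Curves of even degree}
Let $d=2a$ with $a\ge4$. Let $\cM$ be the variety of functions
\[\Psi(t)=\Psi_0+\sum_{i=1}^a\frac{w_iw_i^T}{t-t_i},\]
where $\Psi_0$ is a symmetric $3\times3$ matrix, the $w_i\in\CC^3$ are nonzero, and the $t_i$ are distinct. It has dimension $4a+6$. Clearing denominators gives a dominant map $\cM\dashrightarrow\cP_{a,a}$ with general fibers $\{\alpha\Psi+\beta\}$. By Lemma \ref{param} (2), the map $\Psi\mapsto\kappa\circ\Psi$ is dominant onto $\Mor^b_d(Y)$, and its general fiber is irreducible of dimension $3$.

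Give $\CC^2$ its symplectic form and $\CC^3,\CC^a$ their standard quadratic forms. Then
\[W=\CC^2\otimes\CC^3\qquad\text{and}\qquad W'=\CC^2\otimes\CC^a\]
are symplectic spaces, acted on by $H=SL_2\times SO_3$ and $K=SL_2\times O_a$ respectively. Let $\cL$ be the Lagrangian Grassmannian of $W\oplus W'$. For $L\in\cL$ and a line $t\subset\CC^2$, let $L_t\subset W$ be the projection of $L\cap(W\oplus(t\otimes\CC^a))$.

\begin{lemm}\label{lag}
We have $\cL/O_a\sim\cM$ and $X_d\sim\cL/(H\times K)$.
\end{lemm}
\begin{proof}
A general $L$ is the graph of a symmetric matrix $\left(\begin{smallmatrix}\Psi_0&w\\ w^T&T\end{smallmatrix}\right)$ of size $3+a$. Then $L_t$ is the graph of
\[\Psi(t)=\Psi_0+w(t-T)^{-1}w^T.\]
This is the symmetric realization of a transfer function, familiar from linear systems theory. Diagonalizing $T$ by $O_a$ shows that $\Psi\in\cM$ and that $\Psi$ determines $L$ up to $O_a$.

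The factor $SL_2$ of $K$ acts on $\Psi$ by reparameterization, and $SO_3$ acts by conjugation. The factor $SL_2$ of $H$ acts by $\Psi\mapsto(\alpha\Psi+\beta)(\gamma\Psi+\delta)^{-1}$. This last action preserves the algebra generated by $\Psi(t)$, and hence preserves $\kappa\circ\Psi$. Its general orbit has dimension $3$, because $\Psi(t)$ generically has three distinct eigenvalues. So a general fiber of $\cM\dashrightarrow\Mor^b_d(Y)$ contains a dense orbit, which proves the lemma.
\end{proof}

Suppose that $L\cap W=0$. Then $I=L\cap W'$ is isotropic of dimension $a-3$, and $L/I$ is the graph of an anti-symplectic isomorphism
\[\phi:W\to I^\perp/I.\]
Let $\cI$ be the Grassmannian of such isotropic subspaces $I$, and let $\cW$ be the rank $6$ symplectic bundle with fibers $\cW_I=I^\perp/I$. Thus an open subset of $\cL$ is the principal $Sp(W)$-bundle of frames of $\cW$. We will compare $\cL/H$ with the Grassmannian bundle $Gr(2,\cW)$.

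\begin{lemm}\label{gr}
\begin{enumerate}
\item The stabilizer in $K$ of a general point of $Gr(2,\cW)$ acts on the fiber of $\cW$ by $\pm1$.
\item The variety $(Gr(2,\cW)/K)\times\Af^6$ is rational.
\end{enumerate}
\end{lemm}
\begin{proof}
Fix an orthogonal decomposition $W=W_2\oplus W_4$ into subspaces of dimensions $2$ and $4$. The map $\phi\mapsto\phi(W_2)$ gives
\[Gr(2,\cW)\sim_K\cL/(Sp(W_2)\times Sp(W_4)).\]

As above, the Lagrangians $\Lambda\subset W$ with $\Lambda\cap W_2=0$ form a principal $Sp(W_2)$-bundle over $\PP(W_4)$, via $\Lambda\mapsto\Lambda\cap W_4$. This map is given by four Pl\"ucker coordinates with no common zero on that open set. The remaining Lagrangians have codimension $2$, so by Kleiman's theorem the curve $t\mapsto L_t$ avoids them for general $L$. This curve has degree $a$, since all minors of $\Psi$ have at most simple poles. It therefore projects to a point of $\PP(W_4\otimes S_a)$. Two curves with the same projection differ by a morphism $\PP^1\to Sp(W_2)$, which is constant. Both sides having dimension $4a+3$, we obtain
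\[\cM/Sp(W_2)\sim\PP(W_4\otimes S_a).\]
Dividing by $Sp(W_4)$ leaves a $4$-dimensional subspace of $S_a$ with a bivector up to scalar. So if $\cS$ is the universal subbundle on $Gr(4,S_a)$ and $\Sigma=\PP(\wedge^2\cS)$, then
\[Gr(2,\cW)/K\sim\Sigma/\Gamma.\]

The action of $\Gamma$ on $\Sigma$ is generically free. Indeed, the Wronskian maps $Gr(4,S_a)$ onto $\PP^{4a-12}$, so a general point of $Gr(4,S_a)$ has finite stabilizer. An element of this finite group fixing a general point of the fiber of $\Sigma$ acts on the fiber of $\cS$ by a scalar. It is then trivial, since a general $4$-dimensional subspace of $S_a$ embeds $\PP^1$ in $\PP^3$.

(1) Let $(g,h)\in K$ fix a general point $(I,\phi(W_2))$. Through $\phi$ it acts on $W$ by some $k=(k_2,k_4)\in Sp(W_2)\times Sp(W_4)$, and $(k,g,h)$ fixes $L$. By the previous paragraph $g=\pm1$, so $k$ fixes every $L_t$. Then $k_4$ fixes pointwise an irreducible curve spanning $\PP(W_4)$, whence $k_4=\pm1$. Now $\pm k\in Sp(W_2)$ fixes a point of a principal $Sp(W_2)$-bundle, so $k=\pm1$.

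(2) By Lemma \ref{noname}, $(\Sigma/\Gamma)\times\Af^6\sim(\Sigma\times\PP^6)/\Gamma$. By Lemma \ref{proj}, over an open subset of $\PP^6$ the constant bundle $S_a$ splits $SL_2$-equivariantly as $F\oplus F'$ with $F$ of rank $4$. There $Gr(4,S_a)$ is birational to the $\Gamma$-bundle $\Hom(F,F')$. Since $\wedge^2\cS$ is also a $\Gamma$-bundle, Lemma \ref{noname} shows that $\Sigma\times\PP^6\sim_\Gamma\PP^6\times\Af^r$ for some $r$. The quotient is rational by Theorem \ref{known} (2).
\end{proof}

\begin{lemm}\label{split}
Over a dense open subset of $\cI$ there is a $K$-equivariant algebraic choice of an orthogonal decomposition $\cW_I=E_0\oplus E_1\oplus E_2$ into planes, where the pair $\{E_1,E_2\}$ is unordered.
\end{lemm}
\begin{proof}
For $a=4,5$ and general $I$, contraction with the symplectic form embeds $\CC^2\otimes I$ as a nondegenerate subspace $N\subset\CC^a$. Then $I\subset\CC^2\otimes N$, and $\CC^2\otimes N^\perp$ is a nondegenerate subspace of $\cW_I$.

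\emph{The case $a=4$.} Here $I$ is a line, so the two isotropic lines of $N$ give two lines $l_\pm\subset\CC^2$. Let $n_\pm$ be the isotropic lines of $N^\perp$. Take
\[E_1=(l_+\otimes n_+)\oplus(l_-\otimes n_-),\qquad E_2=(l_+\otimes n_-)\oplus(l_-\otimes n_+),\]
and let $E_0$ be the orthogonal complement of their sum.

\emph{The case $a=5$.} Take $E_0=\CC^2\otimes N^\perp$. The isotropy of $I$ says exactly that the quadratic form $\rho$ on $N=\CC^2\otimes I$ lies in $\Sym^2(\CC^2)^*\otimes\Sym^2I^*$, and $\rho$ is a general element of this space. View $\rho$ as a $3\times3$ matrix acted on by $SO_3\times SO_3$. After choosing bases of $\CC^2$ and $I$, it is diagonal with general entries.

An element of the stabilizer of $I$ induces a pair $(g,g')\in SL_2\times GL(I)$ fixing $\rho$. The invariance of $\det\rho$ and $\tr\rho\rho^T$ gives $(\det g')^3=(\det g')^2=1$, so $\det g'=1$. The image of $g$ in $SO_3$ commutes with $\rho\rho^T$, so it is diagonal, and $g'$ has the same image. Thus $g$ lies in the quaternion group of order $8$, and $g'=\pm g$.

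It follows that the stabilizer acts on $\CC^2\otimes N=(\CC^2)^{\otimes3}$, and on its subquotient $E_0^\perp$, through the quaternion group, with $-1$ acting by $-1$. So $E_0^\perp$ is the $2$-dimensional irreducible representation tensored with a quadratic plane. Diagonalizing that plane splits $E_0^\perp$ into two orthogonal invariant planes. Hence the stabilizer fixes an invertible traceless self-adjoint endomorphism of $E_0^\perp$.

Apply Lemma \ref{noname} to the bundle, defined over an open subset of $\cI$, of traceless self-adjoint endomorphisms of $E_0^\perp$ fixed by the stabilizer. We get an invariant rational section $\sigma$ which is generically invertible. On a $4$-dimensional symplectic space such a $\sigma$ has scalar square, and its two eigenspaces are orthogonal planes. Take these as $E_1,E_2$.

\emph{The case $a\ge6$.} Up to $O_a$, a general $I$ has the form
\[I=\{e_1\otimes(v,0)+e_2\otimes(Jv,yv)\,|\,v\in\CC^{a-3}\},\]
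where $J=\diag(\tau_j)$ and the $3\times(a-3)$ matrix $y$ are general. The Gram determinant of the map $I\to W'/(t\otimes\CC^a)$ is an equivariantly defined point of $\PP^{2a-6}$, namely
\[\Delta(t)=\det\big((t-J)^2+y^Ty\big).\]
If $y$ has a single nonzero row $(y_j)$, then $\Delta=\prod(t-\tau_j)^2\cdot\big(1+\sum y_j^2/(t-\tau_j)^2\big)$. As a function of the $\tau_j$ and the $y_j^2$, this has differential of rank $2a-6$ at $y=0$. So for general $I$, the form $\Delta$ is a general binary form of degree at least $6$.

Therefore any $(g,h)\in K$ fixing $I$ has $g=\pm1$. Then $h=(h',h'')\in O_{a-3}\times O_3$, with $h'J=Jh'$ and $h''y=yh'$. So $h'$ is a diagonal matrix of signs preserving $y^Ty$, whence $h'=\pm1$. Since $y$ is surjective, $h=\pm1$.

By Lemma \ref{noname}, the invariant rational sections of $\End(\cW)$ form a central simple algebra of degree $6$ over $\CC(\cI)^K$, with a symplectic involution. Its index is a power of $2$. So it is $M_3(D)$ for a possibly split quaternion algebra $D$, and the involution is adjoint to a hermitian form \cite[\S\S2, 4]{KMRT}. Diagonalizing this form gives three orthogonal self-adjoint idempotents of rank $2$. Take their images as $E_0,E_1,E_2$.
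\end{proof}

\begin{prop}\label{seven}
We have $\cL/H\sim_KGr(2,\cW)\times\Af^7$.
\end{prop}
\begin{proof}
Let $I$ be general, and let $\omega$ be the symplectic form of $\cW_I$. A $2$-form on $\CC^2\otimes\CC^3$ vanishes on every $z\otimes\CC^3$ if and only if it is the product of the form on $\CC^2$ with a symmetric form on $\CC^3$. Hence frames modulo $H$ are the same as isomorphisms $\phi:\CC^2\otimes\CC^3\to\cW_I$ with every $\phi(z\otimes\CC^3)$ isotropic, modulo $GL_2\times GL_3$.

Let $\phi_i:\CC^3\to\Hom(\CC^2,E_i)$ be the components of $\phi$ for the decomposition of Lemma \ref{split}. Call $\phi_i$ \emph{regular} if its image is $x\cdot\mathfrak{sl}_2$ for an isomorphism $x:\CC^2\to E_i$. This is an open condition, and $x$ is unique up to a scalar. The orthogonal projection of $\CC^2\otimes\mathfrak{sl}_2\cong S_1\oplus S_3$ onto $S_1$ is regular, and $Sp_6$ is transitive on nondegenerate planes. So all three $\phi_i$ are regular for general $\phi$.

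Put $\fg=\mathfrak{sl}(E_0)$. There are identifications $\CC^2=E_0$ and $\CC^3=\fg$ for which $\phi_0$ is $z\otimes\xi\mapsto\xi z$, and the resulting identification $\CC^2\otimes\CC^3=E_0\otimes\fg$ is unique. This uses up $GL_2\times GL_3$, and now
\[\phi(z\otimes\xi)=\big(\xi z,\ x_1A_1(\xi)z,\ x_2A_2(\xi)z\big)\]
with isomorphisms $x_i:E_0\to E_i$ and $A_i\in GL(\fg)$. Define $\delta_i$ by $x_i^*\omega=\delta_i\omega$. The pair $(x_i,A_i)$ is determined up to $(cx_i,c^{-1}A_i)$, and we fix $c$ by requiring $\delta_i\det A_i=1$.

Let $C_i$ be the inverse transpose of $A_i$ for the Killing form. For $\xi,\eta\in\fg$ we have
\[\omega(\xi z,\eta z)=-\tfrac12\omega(z,[\xi,\eta]z),\qquad[A_i\xi,A_i\eta]=\det(A_i)\,C_i[\xi,\eta].\]
So the isotropy condition and the normalization become
\begin{equation}\label{C}
1+C_1+C_2=0,\qquad\det C_1=\delta_1,\qquad\det C_2=\delta_2.
\end{equation}
The solutions $(x_1,x_2,C_1,C_2)$ with $\delta_1\delta_2\ne0$ form a principal $SL_2\times SL_2$-bundle over an open subset of the space of all $C_1$. They are therefore irreducible, and a general one comes from an isomorphism $\phi$.

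It remains to remove the ordering of $E_1,E_2$. The graph of $(x_1,x_2):E_0\to E_1\oplus E_2$ is a general point of $Gr(2,\cW_I)$. Put $\lambda=\delta_1-\delta_2$, and define $P\in\End(\fg)$ by $C_1-C_2=\lambda P$. The graph, $P$, $\lambda^2$ and $\delta_1+\delta_2$ do not depend on the ordering. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the elementary symmetric functions of the eigenvalues of $P$. Since $2C_{1}=-1+\lambda P$ and $2C_2=-1-\lambda P$, the system \eqref{C} is equivalent to
\begin{equation}\label{P}
\epsilon_1+\lambda^2\epsilon_3=4,\qquad1+\lambda^2\epsilon_2=-4(\delta_1+\delta_2).
\end{equation}

Thus $\cL/H$ is $K$-birational to the variety of solutions $P$ of \eqref{P} over $Gr(2,\cW)$, and $\lambda^2$, $\delta_1+\delta_2$ are $K$-invariant rational functions on this base. By Lemmas \ref{gr} (1) and \ref{noname}, $\fg$ has an invariant rational frame over $Gr(2,\cW)$. In this frame $P$ is a $3\times3$ matrix of invariant functions.

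When the last two rows of $P$ are fixed, $(\epsilon_1,\epsilon_2,\epsilon_3)$ is an affine linear function of the first row. It is an isomorphism for general last rows, as companion matrices show. Hence $\epsilon_3$ and the six entries of the last two rows are invariant birational coordinates on the fibers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}]
The odd case is Proposition \ref{odd}. For even $d\ge8$, Lemma \ref{lag} and Proposition \ref{seven} give $X_d\sim(Gr(2,\cW)/K)\times\Af^7$. This is rational by Lemma \ref{gr} (2).
\end{proof}

\subsection{Trigonal spin curves}
The relation between $X_d$ and spin curves is due to Takagi-Zucconi \cite[Theorem 4.0.2]{TZ1}. We give a direct argument, which also yields irreducibility.

\begin{coro}\label{spin}
Let $g\ge5$. The moduli space of trigonal curves of genus $g$ with an ineffective theta characteristic is irreducible and birational to $X_{g+2}$. In particular it is rational.
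\end{coro}
\begin{proof}
Every curve has an ineffective theta characteristic, and ineffectivity is an open condition. So the moduli space is nonempty, and each component has the dimension $2g+1$ of the trigonal locus.

Let $(C,\theta)$ be a point of it, and let $\pi:C\to\PP^1$ be the triple cover, which is unique up to $\Gamma$. Since $\theta$ has no cohomology, $\pi_*\theta\cong\cO(-1)^{\oplus3}$. Duality gives a perfect symmetric pairing
\[\pi_*\theta\otimes\pi_*\theta\to\pi_*\omega_C\to\omega_{\PP^1}.\]
So $(\pi_*\theta)(1)\cong\CC^3\otimes\cO$ as a quadratic bundle, uniquely up to $O_3$. The algebra $\pi_*\cO_C$ acts on it by commuting symmetric matrices. The action is faithful on every fiber, because $\theta$ is invertible.

Hence $\pi_*\cO_C/\cO$ is a subbundle of $V\otimes\cO$. It has degree $-(g+2)$ and no sections. It defines $f\in\Mor_{g+2}(Y)$ with $H^0(f^*\cU)=0$, well defined up to $\Gamma\times SO_3$. Conversely, $f$ determines the algebra $\pi_*\cO_C$ and its module $\pi_*\theta$, and therefore $(C,\theta)$. Since $\Aut(C)$ is finite, so is the stabilizer of $f$.

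Each component of the moduli space thus gives an irreducible family of maps of dimension $2g+1+6=2(g+2)+3$. By Lemma \ref{crit}, this family is dense in the closure of $\Mor^b_{g+2}(Y)$. As $f$ determines $(C,\theta)$, there is only one component, and it is birational to $X_{g+2}$. Theorem \ref{quot} completes the proof.
\end{proof}

\end{document}
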